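\documentclass[aps,reprint,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Cavity method for computing the free energy of metastable glass formers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a method to compute the free energy of a glass former, and prove bounds on its error and cost.
The basin volume method of Vinutha and Frenkel generically needs a number of quenches that is exponential in the system size.
We instead cool the system while measuring the energy on a copy that is re-equilibrated in a small cavity.
The estimator is unbiased and needs no energy minimization.
Suppose that, along the cooling path, the influence of the cavity wall on the center decays exponentially with the radius $w$, except for a fraction $\exp(-cw^{d-1})$ of the walls that occur in the phase of interest.
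We show that the total free energy of that phase is then obtained to within $\varepsilon k_BT$ at a cost polynomial in the volume and in $1/\varepsilon$, in any dimension $d$.
The phase may be metastable, and the algorithm is not told how to recognize it.
Earlier general polynomial bounds require decay for every wall, which excludes coexistence and metastability.
We prove our condition for a lattice gas driven into a metastable state. For the Kob-Andersen mixture it remains an assumption.
\end{abstract}
\maketitle

\section{Introduction}
The stability and solubility of a glass are set by its free energy.
This quantity is hard to compute, because the system falls out of equilibrium on the paths used for thermodynamic integration.
Vinutha and Frenkel~\cite{VF} addressed the problem by decomposing configuration space into the basins of attraction of the inherent structures. They showed that
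\begin{equation}\label{eq:VF}
\frac{Q(T_L)}{Q(T_H)}=\left\langle\frac{q_B^i(T_L)}{q_B^i(T_H)}\right\rangle ,
\end{equation}
where $q_B^i$ is the partition function of basin $i$ and the basins are sampled in the liquid at $T_H$.
They later obtained lower estimates~\cite{VF2} from the Jarzynski relation~\cite{Jar}.
Both studies note that a finite simulation misses low-energy basins.

For Eq.~\ref{eq:VF} this problem grows quickly with system size.
When the logarithm of the weight is concentrated, importance sampling needs about $e^{D_{KL}}$ samples, with $D_{KL}$ the relative entropy of the target and sampled distributions~\cite{CD}.
This entropy is extensive even for independent asymmetric double wells.

One would like the cost to be set by a static correlation length instead.
The natural candidate is the point-to-set length~\cite{BB,MS,BCY}.
It is measured by freezing a configuration outside a cavity, re-equilibrating the inside, and asking how much the center depends on the frozen wall.

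It is useful to distinguish our approach from earlier rigorous work.
Polynomial algorithms for the pressure of repulsive particles are known under strong spatial mixing~\cite{MP}.
The closest general result is due to Yin and Khemani~\cite{YK}, who build on Ref.~\cite{MKS}.
They consider lattice systems joined to a product state by a path on which the influence of \emph{every} wall decays, and they prove a size-independent spectral gap.
Standard annealing then gives the free energy in polynomial time.
That condition cannot hold through a first-order transition, where a wall made of the competing phase controls the whole cavity.
It therefore excludes supercooled liquids.
Results for a single phase at coexistence use the structure of particular models, such as monotonicity~\cite{GS} or a contour expansion~\cite{HPR}.

Here we need decay only for the walls that are \emph{typical of the phase being cooled}, which are the walls used in point-to-set measurements.
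The result holds for general finite-range interactions, including those between particles in the continuum.

\subsubsection{Method}
The method rests on an identity for one reweighting step.
Draw $\sigma$ from a distribution $\mu$, and generate a copy $\sigma'$ by any move that obeys detailed balance.
The pairs $(\sigma,\sigma')$ and $(\sigma',\sigma)$ then have the same distribution.
Suppose that we wish to reweight $\mu$ by a positive function $a$.
Write $a=a(\sigma)$, $a'=a(\sigma')$ and $y_+=\max(y,0)$.

We assign the weight $a'$, measured on the \emph{copy}, and replace $\sigma$ by $\sigma'$ with probability $(1-a/a')_+$.
The weighted average of an observable $f$ is then
\begin{equation}\label{eq:id}
\E\big[\min(a,a')f(\sigma)+(a'-a)_+f(\sigma')\big]=\mu(af),
\end{equation}
as follows by exchanging $\sigma$ and $\sigma'$ in the second term.
The reweighting is thus exact. If the copy has forgotten the local state of $\sigma$, the weight carries almost no information about $\sigma$, and a product of many such weights fluctuates little.

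Repeating this step gives an escorted free-energy calculation in the sense of Refs.~\cite{VJ,He}.
The replacement rule is related to the selection rules of Feynman-Kac particle methods~\cite{DM}, and local transport along a path of Gibbs states appears in Refs.~\cite{MKS,YK}.
What we add is an error bound that involves only equilibrium averages within one phase, and the polynomial cost that follows from it.

\section{Model Details}
We divide a periodic box in $d\ge2$ dimensions into $n=L^d$ cells.
The state of a cell consists of a label from a finite set and $D$ coordinates in $[0,1)$.
In the reference distribution $m$ the cells are independent, each label has probability at least $m_0>0$, and the coordinates are uniform.

The system follows a path of dimensionless energies
\begin{equation}
\Phi_t=\sum_x\phi_x(t),\qquad \Phi_0=0,\qquad 0\le t\le1 .
\end{equation}
The $\phi_x$ are translates of one function, and $\phi_x$ depends only on the \emph{block} $x+\{0,1\}^d$.
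They are continuous and piecewise continuously differentiable in $t$, and we set $\psi_x=\partial_t\phi_x$.
We assume that, for some $J\ge1$:
\begin{itemize}
\item $|\psi_x|\le J$;
\item at fixed labels, $\phi_x$ changes by at most $J$ times the largest change of a coordinate.
\end{itemize}
The Gibbs distribution is $\mu_t\propto e^{-\Phi_t}m$.

To describe a mixture such as the Kob-Andersen (KA) model~\cite{KA}, take cells wider than the cutoff and divide them into sub-cells of diameter $r_0$.
Allow at most one particle per sub-cell, and hold the pair potential constant below $r_0$.
This affects only configurations with a pair closer than $r_0$.
For $r_0=0.4\sigma_{AA}$, such a pair has an energy above $2\times10^4\epsilon_{AA}$.
We take this as the definition of the model.

The label records which species occupies each sub-cell, and $m$ is the non-interacting system at unit activity.
With potential energy $V$ and activities $z_i$, we set $\Phi_t=\beta(t)V-\sum_iN_i\ln z_i(t)$.
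For a linear path to bounded chemical potentials, $J=O(1+1/T_L)$.
The ensemble is grand canonical, so the free energy that we compute is the grand potential.

Following Penrose and Lebowitz~\cite{PL}, we describe a phase by a set $\Omega$ of configurations, for instance those without a large crystallite.
We define
\begin{equation}
Z^\Omega_t=\int_\Omega e^{-\Phi_t}dm,\qquad \pi_t=\mu_t(\,\cdot\,|\,\Omega).
\end{equation}
Up to the known reference term, the free energy of the phase is $-k_BT_L\ln Z_1^\Omega$.
For the fully equilibrated system, $\Omega$ contains all configurations.
The set $\Omega$ enters only the analysis.
Costs count arithmetic operations on real numbers, random numbers and evaluations of $\phi_x$ and $\psi_x$.

\section{Cavity method to compute free energy}
For each cell $x$ and time $t$, let $P_{x}$ be a Monte Carlo move that obeys detailed balance with respect to $\mu_t$.
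Set $\Lambda=2nJ^2$ and $a_x=1-\psi_x/\Lambda$, so that $\frac12\le a_x\le\frac32$.
One run proceeds as follows:
\begin{enumerate}
\item Draw $\sigma$ from $m$ and set $W=1$.
\item Give each cell a Poisson clock of rate $\Lambda$ on $0\le t\le1$, and visit the rings in time order.
\item When cell $x$ rings, generate a copy $\sigma'$ with $P_x$.
\item Multiply $W$ by $a_x(\sigma')$.
\item Replace $\sigma$ by $\sigma'$ with probability $[1-a_x(\sigma)/a_x(\sigma')]_+$.
\end{enumerate}
The estimate $\overline W$ is the mean of the final weights of $M$ independent runs.

Equation~\ref{eq:VF} arises from one choice of move.
If a run starts from the liquid at $T_H$ and $P_x$ resamples the current basin $i$, the conditional mean of $W$ is $q_B^i(T_L)/q_B^i(T_H)$.
Such a run can never reach another basin. The cavity moves below have no such restriction.

The error is governed by a residual $R_t$ and an escape probability $\ell_t$:
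\begin{align}
R_t(\sigma)&=\sum_x\big[(P_x\psi_x)(\sigma)-\pi_t(\psi_x)\big],\\
\ell_t(\sigma)&=\sum_xP_x(\sigma,\Omega^c).
\end{align}
Here $P_x\psi_x$ is the mean of $\psi_x$ on the copy. We combine these quantities into
\begin{equation}\label{eq:eta}
\eta=m(\Omega^c)+\int_0^1\pi_t\big[2(|R_t|-1)_++\Lambda\ell_t\big]\,dt .
\end{equation}

\begin{theorem}\label{th:err}
The mean of $W$ is $\int e^{-\Phi_1}dm$.
Moreover, for any $\Omega$ with $\eta\le1/100$ and any $\varepsilon>0$,
\begin{equation}\label{eq:err}
\Pr\left[\left|\frac{\overline W}{Z^\Omega_1}-1\right|>\varepsilon+5\eta\right]\le\frac{21}{M\varepsilon^2}+4M\sqrt\eta .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:err}.
The two statements are compatible when $\Omega$ is metastable.
The mean of $W$ is then dominated by very rare runs that nucleate the stable phase, whereas a batch of $M\ll\eta^{-1/2}$ runs is unlikely to contain one.
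The bound involves no relaxation time, and it allows the residual to be large on rare configurations.

\subsection{Speeding up cavity moves}
The cavity of radius $w\ge1$ around $x$ is the cube $x+\{1-w,\dots,w\}^d$, where $2w+2\le L$.
Its center is the block of $x$.
A \emph{heat-bath move} redraws the cavity from $\mu_t$, conditioned on the outside.

To approximate this move, we cut the cavity into $2w$ slabs, each one cell thick.
For each slab we form a pool of $K$ candidates, consisting of its current state and $K-1$ fresh draws from $m$.
We then choose one of the $K^{2w}$ combinations according to its Boltzmann weight.
Only adjacent slabs interact, so this can be done with $K\times K$ transfer matrices.
This is Neal's embedded hidden Markov move~\cite{Neal}; see also Ref.~\cite{ERS}.

\begin{lemma}\label{lem:slab}
For $0<\delta<1/2$, repeating the slab move gives a move $P_x$ that obeys detailed balance and, from every configuration, is within total variation distance $\delta$ of the heat-bath move.
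Its cost is at most $(2J)^{Cw^{d-1}}\ln(1/\delta)$, where $C$ depends only on $d$, $D$ and $m_0$.
\end{lemma}

The proof is in Appendix~\ref{app:slab}.
The exponent is proportional to the area of the cavity, and the temperature enters only through the base $2J$.

\section{Results: stable and metastable phases}
We now take $\Omega$ to be translation invariant, with one such set for each box size.
Let $u_t=\pi_t(\psi_x)$, and let $h_x(\sigma)$ be the mean of $\psi_x$ after a heat-bath move of radius $w$.
It depends only on the wall.
Fix constants $B,\xi,\alpha\ge1$, and call a wall \emph{bad} if
\begin{equation}
|h_x-u_t|>JBe^{-w/\xi}.
\end{equation}
For $\sigma$ drawn from $\pi_t$, let $p_{\rm bad}$ be the probability that the wall is bad, and $p_{\rm esc}$ the probability that the heat-bath copy lies outside $\Omega$.
We say that \emph{condition} $\mathrm C(w,\alpha)$ holds if, for all $t$,
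\begin{equation}\label{eq:cond}
m(\Omega^c)+p_{\rm bad}+p_{\rm esc}\le Be^{-(w/\xi)^\alpha}.
\end{equation}
The condition of Ref.~\cite{YK}, in its exponential form, is the case in which $\Omega$ contains everything and there are no bad walls.
The value $\alpha=d-1$ is the natural one when a wall can control the center only by carrying a patch of another phase, at a free-energy cost proportional to its area.

Applying Theorem~\ref{th:err} to the full box would require $w\sim\xi\ln n$, and hence a superpolynomial cost in three dimensions.
We avoid this by running the method in a smaller box.
For a tolerance $0<\varepsilon\le1$, define
\begin{gather}
X=200\,nJB/\varepsilon,\qquad r=\lceil6\xi\ln X\rceil,\nonumber\\
k=\lceil15J(4r+1)^d\rceil,\quad L_0=\min(L,5rk),\quad n_0=L_0^d,\nonumber\\
w=\big\lceil\xi\max\{\ln(2n_0JB),\,(6\ln X)^{1/\alpha}\}\big\rceil .\label{eq:par}
\end{gather}
Note that $w\le r$. Cavities of radius $r$ occur only in the proof.

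\begin{theorem}\label{th:main}
Let $L\ge2r+2$.
Assume $\mathrm C(r,1)$ in the boxes of side $L$ and $L_0$, and $\mathrm C(w,\alpha)$ in the box of side $L_0$.
Perform $M=\lceil(110n/\varepsilon)^2\rceil$ runs in the box of side $L_0$, using Lemma~\ref{lem:slab} with radius $w$ and $\delta=X^{-6}$.
Then, with probability at least $3/4$,
\begin{equation}
\left|\frac n{n_0}\ln\overline W-\ln Z_1^\Omega(L)\right|\le\varepsilon .
\end{equation}
The expected cost is
\begin{equation}\label{eq:cost}
O\big(M\,n_0^2J^2\,(2J)^{Cw^{d-1}}\ln X\big).
\end{equation}
\end{theorem}

\begin{proof}
Appendix~\ref{app:size} shows that $\mathrm C(r,1)$ implies
\begin{equation}\label{eq:size}
\left|\ln Z_1^\Omega(L)-\frac n{n_0}\ln Z_1^\Omega(L_0)\right|\le20n^2J^2Be^{-r/\xi}.
\end{equation}
The right-hand side is at most $\varepsilon/2$, since $e^{-r/\xi}\le X^{-6}$.

Next we bound $\eta$ in the small box, where $\Lambda=2n_0J^2$.
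If none of the $n_0$ walls is bad, then
\[
|R_t|\le n_0JBe^{-w/\xi}+2n_0J\delta\le1 .
\]
Otherwise $|R_t|\le2n_0J$, and this happens with probability at most $n_0p_{\rm bad}$.
Also $\pi_t(\ell_t)\le n_0(p_{\rm esc}+\delta)$.
The right-hand side of Eq.~\ref{eq:cond} is at most $BX^{-6}$, and $M\le X^2$. Therefore
\[
\eta\le4n_0^2J^2(BX^{-6}+\delta)\le\frac1{5000X^4}\le\frac1{5000M^2}.
\]
Apply Eq.~\ref{eq:err} with tolerance $\varepsilon/8n$.
Each term on its right-hand side is below $1/8$, and $5\eta\le\varepsilon/8n$.
With probability at least $3/4$, the relative error of $\overline W$ is thus at most $\varepsilon/4n$.
The error of $(n/n_0)\ln\overline W$ is then at most $\varepsilon/2$.

Finally, a run has on average $2n_0^2J^2$ rings, so Lemma~\ref{lem:slab} gives Eq.~\ref{eq:cost}.
\end{proof}

Taking the median of repeated estimates makes the failure probability exponentially small in the number of repeats.
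For fixed $J$, $B$ and $\xi$, the size $n_0$ is at most a power of $\ln(n/\varepsilon)$, and Eq.~\ref{eq:cost} gives the following costs.
\begin{center}
\begin{tabular}{ll}
\hline
Tail exponent & Cost\\
\hline
$1\le\alpha<d-1$\quad\ & $\exp O\big(\ln^{(d-1)/\alpha}(n/\varepsilon)\big)$\\
$\alpha=d-1$ & $(n/\varepsilon)^{O(\xi^{d-1}\ln2J)}$\\
$\alpha>d-1$ & $(n/\varepsilon)^{2+o(1)}$\\
\hline
\end{tabular}
\end{center}
If $B$ and $\xi$ stay bounded on cooling, the logarithm of the cost is $O(\ln(2J)\ln^{d-1}X)$ for every $\alpha$.
The dependence on $1/T_L$ is then quasi-polynomial, with no Arrhenius factor.

The next result shows that the polynomial regime extends beyond any condition imposed on every wall.
Consider the lattice gas with spins $s_x=\pm1$ and weight $\exp(g\sum_{\langle xy\rangle}s_xs_y+H\sum_xs_x)$.
Start from $g=0$ and $H=H_0=2dg_0$.
Raise $g$ to $g_0$, and then lower $H$ through coexistence to $H=-1/L$.
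In a box of side $L'\le L$, let $\Omega$ be the set where every cluster of minus spins has diameter less than $L'/4$.
Clusters include diagonal neighbors, and distances are in the maximum norm.

\begin{proposition}\label{prop:ising}
For $g_0$ large enough, $\mathrm C(w,d-1)$ holds whenever $120w^{d-1}\le L'$, with $\xi=1$ and with $B$ independent of $L$, $L'$ and $w$.
At the end of the path, the phase has equilibrium probability $\mu_1(\Omega)\le\exp(-L^{d-1})$ in the box of side $L$.
\end{proposition}

The proof is in Appendix~\ref{app:ising}.
At $H=0$, plus and minus walls give opposite magnetizations at the center for all $w$, so the condition of Ref.~\cite{YK} fails on this path.
Contour methods~\cite{HPR} can be tailored to this model. Theorem~\ref{th:main} gives its metastable free energy in polynomial time with an algorithm that makes no use of contours.

\section{Conclusions}
We have replaced the average over basins in Eq.~\ref{eq:VF} by an average over cooling runs in which the energy is measured on re-equilibrated cavities.
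The error is bounded by equilibrium averages within the phase of interest.
When bad walls have a surface-order cost, the computation is polynomial in the system size, even if the phase is metastable.

The result has several limits.
We have not proved Eq.~\ref{eq:cond} for the KA mixture, and a short simulation cannot certify its tail.
In a metastable phase the condition fails once the cavity can hold a critical nucleus, which limits the attainable $n/\varepsilon$.
It would also fail at an ideal glass transition with a diverging point-to-set length.
Finally, the constant $C$ is very large for realistic potentials, and we report no simulations.
Theorem~\ref{th:err} holds for any move that obeys detailed balance, so cheaper cavity moves, such as parallel tempering~\cite{BCY}, can be tried without introducing a bias.

\appendix
\section{Error of the estimator}\label{app:err}
Let $\Psi=\sum_x\psi_x$ and $U_t=\pi_t(\Psi)$. Then
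\begin{equation}\label{eq:flow}
\partial_t\ln Z^\Omega_t=-U_t,\qquad \partial_t\pi_t(f)=\pi_t[(U_t-\Psi)f].
\end{equation}
For the analysis, add a clock of rate $\kappa=2(|R_t|-1)_+$ to each run.
Let $\tau$ be the first time at which this clock rings or a copy falls outside $\Omega$. Set $\tau=0$ if the initial state is outside $\Omega$.
Let $W_t$ be the running weight, and define
\[
Y_t=W_t/Z^\Omega_t,\qquad\rho_t(f)=\E[Y_tf(\sigma_t);\tau>t].
\]
Then $\rho_0=\pi_0$ and $\partial_t\rho_t(f)=\rho_t(Gf)$, where
\begin{multline*}
Gf(\sigma)=(U_t-\kappa-n\Lambda)f(\sigma)+\Lambda\sum_x\int_\Omega P_x(\sigma,d\sigma')\\
\times\big[\min(a_x,a_x')f(\sigma)+(a_x'-a_x)_+f(\sigma')\big].
\end{multline*}
This operator is bounded and generates a positive evolution $S_{s,t}$.

\emph{Mean.}
The measure $\pi_t(d\sigma)P_x(\sigma,d\sigma')$, restricted to $\sigma'\in\Omega$, is symmetric.
Equations~\ref{eq:id} and~\ref{eq:flow} therefore give
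\[
\partial_t\pi_t(f)=\pi_t(Gf)+\pi_t(\tilde\kappa f),
\]
with $\tilde\kappa=\kappa+\Lambda\sum_xa_xP_x(\sigma,\Omega^c)\le\frac32(\kappa+\Lambda\ell_t)$.
Integrating, we obtain
\begin{equation}\label{eq:duh}
\pi_t(f)-\rho_t(f)=\int_0^t\pi_s\big(\tilde\kappa\,S_{s,t}f\big)\,ds .
\end{equation}
If $\Omega$ contains everything and the extra clock is omitted, then $\tilde\kappa=0$ and $\rho_t=\pi_t$. This proves that $W$ is unbiased.

In general, Eq.~\ref{eq:duh} shows that $\rho_t\le\pi_t$.
Since $G1\le-R_t-\kappa\le1$, we have $S_{s,t}1\le e$. Hence
\begin{equation}\label{eq:mean}
0\le1-\rho_1(1)\le\tfrac32e\,\eta\le5\eta .
\end{equation}

\emph{Moments.}
For $j=2$ and $j=-1$, let $y_j(t)=\E[Y_t^j;\tau>t]$.
Its derivative is $\E[Y_t^j\,b_j(\sigma_t);\tau>t]$, where
\[
b_j=jU_t-\kappa+\Lambda\sum_x\Big[\int_\Omega P_x(\sigma,d\sigma')(a_x')^j-1\Big].
\]
For $|v|\le\frac12$ we have $(1-v)^j\le1-jv+2v^2$.
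Using $2nJ^2/\Lambda=1$ and $1/a_x'\ge\frac23$, we find
\begin{align*}
b_2&\le1-2R_t-\kappa\le3,\\
b_{-1}&\le1+R_t-\kappa-\tfrac23\Lambda\ell_t\le2-\tfrac12(\kappa+\Lambda\ell_t).
\end{align*}
The first bound gives $y_2(1)\le e^3/m(\Omega)\le21$.

\emph{Probability of stopping.}
A run is stopped at rate $\kappa+\Lambda\ell_t$.
Integrating the bound on $b_{-1}$, with $y_{-1}(0)\le1$, gives
\[
\E[Y_{\tau-}^{-1};0<\tau\le1]\le2e^2 .
\]
Because $\rho_t\le\pi_t$, we also have
\[
\E[Y_{\tau-};0<\tau\le1]=\int_0^1\rho_t(\kappa+\Lambda\ell_t)\,dt\le\eta .
\]
The Cauchy-Schwarz inequality yields $\Pr[\tau\le1]\le\eta+\sqrt{2e^2\eta}\le4\sqrt\eta$.

Except with probability $4M\sqrt\eta$, no run is stopped, and $\overline W/Z_1^\Omega$ equals the sample mean of $Y_1\mathbf 1_{\tau>1}$.
That variable has the mean given by Eq.~\ref{eq:mean} and variance at most $21$.
Chebyshev's inequality gives Eq.~\ref{eq:err}.\hfill$\square$

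\section{Convergence of the slab move}\label{app:slab}
Fix the wall. There are $b=2w$ slabs, each of $s=b^{d-1}$ cells.
Let $p$ be the heat-bath density with respect to $m$, and $p_A$ its marginal on a set $A$ of slabs.

\emph{Detailed balance.}
Place the current state of each slab at a uniformly random position in its pool.
In equilibrium, the joint density of the pools and these positions is proportional to $p$ evaluated on the selected combination.
The move redraws the positions conditionally on the pools.
The old and new states are therefore exchangeable.

\emph{Bound on the marginals.}
Divide the range of each coordinate into $\lceil J\rceil$ equal intervals.
Moving the coordinates in $A$ within their intervals changes each of at most $2^ds|A|$ terms $\phi_x$ by at most $1$.
Thus $p_A$ varies by a factor of at most $e^{2^ds|A|}$ over a set of reference probability at least $(m_0\lceil J\rceil^{-D})^{s|A|}$.
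Since $p_A$ integrates to one,
\begin{equation}
p_A\le\Gamma^{|A|},\qquad\Gamma=\big(e^{2^d}\lceil J\rceil^D/m_0\big)^s .
\end{equation}

\emph{Convergence.}
Let $\Sigma$ be the sum of $p$ over all $K^b$ combinations.
The density of moving to a state $y$ built entirely from fresh candidates is $(K-1)^b\,p(y)\,\E[1/\Sigma]$.
In this average, each pool contains the current slab, the slab of $y$, and $K-2$ independent draws.
Grouping the combinations by the set $A$ on which they use one of the two fixed candidates gives
\[
\E\Sigma\le\sum_A(2\Gamma)^{|A|}(K-2)^{b-|A|}=(K-2+2\Gamma)^b .
\]
Take $K=\lceil2b\Gamma\rceil+1$. By Jensen's inequality, the transition density is at least
\[
\Big(1+\frac{2\Gamma}{K-1}\Big)^{-b}p(y)\ge p(y)/e .
\]
Each move therefore reduces the distance to the heat-bath distribution by a factor $1-1/e$, and $\lceil3\ln(1/\delta)\rceil$ moves suffice.
Powers of a reversible move are reversible.
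One move costs $O(bsK^2)$ operations, which proves Lemma~\ref{lem:slab}.\hfill$\square$

\section{Finite-size corrections}\label{app:size}
Equation~\ref{eq:size} is trivial if $L_0=L$, so let $L_0=5rk$.
We compare both boxes with an unweighted process started from $m$.
Each cell rings at rate $2J$ and draws an exact heat-bath copy of radius $r$.
The copy is accepted with probability $(\psi_x-\psi_x')_+/2J$.
The generator is
\[
\mathcal Lf(\sigma)=\sum_x\E\big[(\psi_x-\psi_x')_+\{f(\sigma')-f(\sigma)\}\big].
\]

\emph{The process follows $\pi_t$.}
Let $|f|\le1$, and average $\mathcal Lf$ over $\pi_t$.
On pairs with $\sigma'\in\Omega$, exchange symmetry turns the summand into $(\psi'_x-\psi_x)f(\sigma)$.
On the other pairs the two expressions differ by at most $6J$.
With Eq.~\ref{eq:flow}, this gives
\[
|\partial_t\pi_t(f)-\pi_t(\mathcal Lf)|\le\pi_t|R_t|+6nJp_{\rm esc},
\]
where now $R_t=\sum_x(h_x-u_t)$.
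We have $\pi_t|R_t|\le nJ(Be^{-r/\xi}+2p_{\rm bad})$.
A Markov evolution does not increase $\max|f|$, so these errors add up without amplification.
Including the initial error $2m(\Omega^c)$, condition $\mathrm C(r,1)$ gives
\begin{equation}\label{eq:track}
|\E f(\sigma_t)-\pi_t(f)|\le7nJBe^{-r/\xi}.
\end{equation}
The same bound holds in the small box.

\emph{The process is local.}
A ring can directly affect a later one only if their centers are within distance $2r$.
Consider chains of $k$ rings going backward in time, in which the first is within $2r$ of the origin and each of the others is within $2r$ of its predecessor.
Their expected number is at most
\[
[2J(4r+1)^d]^k/k!\le(2e/15)^k\le e^{-k}.
\]
If there is no such chain, the block at the origin is determined by the initial states and rings within distance $2rk$.
This region fits in both boxes, so we can use the same random numbers in it.
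The two means of $\psi_0(\sigma_t)$ then differ by at most $2Je^{-k}\le2Je^{-r/\xi}$.

Combining this with Eq.~\ref{eq:track} for $f=\psi_0/J$ gives
\[
|u_t(L)-u_t(L_0)|\le16nJ^2Be^{-r/\xi}.
\]
In the large box $\ln Z_1^\Omega=\ln m(\Omega)-n\int_0^1u_t\,dt$, and likewise in the small box.
In both, $|\ln m(\Omega)|\le2Be^{-r/\xi}$. Equation~\ref{eq:size} follows.\hfill$\square$

\section{A metastable lattice gas}\label{app:ising}
We use two standard tools, FKG monotonicity and the Peierls estimate~\cite{FV}.
Radii $w<20$ can be absorbed into $B$, so let $w\ge20$.
Write $\mu^+$ for the distribution in the cavity with a plus wall.

\emph{Peierls estimate.}
The contour $\gamma$ of a minus cluster is its outer surface, of area $|\gamma|$.
Under $\pi_t$ or $\mu^+$, given contours occur as external contours with probability at most $\prod e^{-(2g_0-1)|\gamma|}$.
To see this for $H\ge0$, turn the layer just inside $\gamma$ to plus.
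This gains a factor of at least $e^{(2g+H/d)|\gamma|}\ge e^{2g_0|\gamma|}$, and by FKG it does not decrease the partition function of the interior.
For $H<0$, flip all the enclosed spins.
There are at most $L|\gamma|/2$ of them, so the field costs at most $e^{|\gamma|}$.
Both operations preserve $\Omega$.

For a set $A$ of sites, let $\mathcal A(A)$ be the total area of the external contours that enclose a site of $A$.
The number of contours around a site grows at most exponentially with their area.
Summing over families of contours gives $\E e^{g_0\mathcal A(A)}\le e^{\theta|A|}$, and hence
\begin{equation}\label{eq:pei}
\Pr[\mathcal A(A)\ge y]\le e^{\theta|A|-g_0y},
\end{equation}
where $\theta\to0$ as $g_0\to\infty$.

\emph{Rare events.}
Fix a small $\nu>0$ depending only on $d$, and then take $g_0$ large.
Call a wall \emph{clean} if it has at most $\nu w^{d-1}$ minus spins.
If it is not clean, one of its $2d$ faces has at least $\nu w^{d-1}/2d$ of them.
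The lines through these spins normal to the face each cross an external contour, so $\mathcal A(\text{wall})\ge\nu w^{d-1}/2d$.
By Eq.~\ref{eq:pei}, this has probability at most $e^{-w^{d-1}}$.

A copy can leave $\Omega$ only if a cluster of diameter at least $L'/8-w-2\ge L'/10$ already meets the shell of sites around the cavity.
By Eq.~\ref{eq:pei}, $p_{\rm esc}\le e^{-w^{d-1}}$.
Counting minus paths gives $m(\Omega^c)\le L'^d(3^de^{-2H_0})^{L'/4}\le e^{-w^{d-1}}$.

\emph{Clean walls do not reach the center.}
We use a version of the minimal-section argument~\cite{BIV}.
Number the concentric layers of the cavity $1,\dots,w$ from the outside.
At stage $j$, reveal the minus spins joined to the wall by nearest-neighbor minus paths within the first $j$ layers. Also reveal their neighbors in those layers.
Let $T_j$ be the revealed minus spins in layer $j$, with $T_0$ those of the wall.

The unrevealed spins see a plus boundary, except along at most $|T_j|$ bonds.
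Changing these bonds to plus alters probabilities by a factor of at most $e^{4g_0|T_j|}$, and the resulting distribution dominates $\mu^+$.
Let $\mathcal C_j$ be the set of unrevealed spins joined to $T_j$ by minus paths.
Contours of total area $y$ enclose at most $y^{d/(d-1)}$ sites.
So, if $|T_j|\le b$, Eq.~\ref{eq:pei} gives
\[
\Pr\big[|\mathcal C_j|>(6b)^{d/(d-1)}\big]\le e^{(4g_0+\theta-6g_0)b}\le e^{-g_0b}.
\]
All later sets $T_{j'}$ lie in $\mathcal C_j$.
Outside this event, one of the next $73\,b^{1/(d-1)}$ layers therefore has $|T_{j'}|\le b/2$. We stop at the first such layer.

Start from $b=\nu w^{d-1}$, and repeat until $b\le w/20$.
The numbers of layers form a geometric series, whose sum is at most $w/4$ for small $\nu$.
The total failure probability is at most $2e^{-g_0w/20}$.
From the last stage, reaching the central block requires a contour of area at least $w/2$.
This has probability at most $e^{(4g_0+\theta)w/20-g_0w/2}\le e^{-g_0w/4}$.
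Hence the minus cluster of the wall reaches the center with probability at most $q=3e^{-g_0w/20}$.

If this cluster misses the center, the remaining spins have a plus boundary.
By FKG, the mean of any increasing function $0\le f\le1$ of the central block thus lies between $\mu^+(f)-q$ and $\mu^+(f)$.
Every function of the block is a linear combination of such functions.
For clean walls we conclude that $|h_x-\mu^+(\psi_x)|=O(Je^{-w})$.

\emph{Conclusion.}
Exchange symmetry gives $|u_t-\pi_t(h_x)|\le2Jp_{\rm esc}$.
Together with the bounds above, this yields $|u_t-\mu^+(\psi_x)|=O(Je^{-w})$.
For a large enough $B$, no clean wall is bad, and $\mathrm C(w,d-1)$ follows.

Finally, Eq.~\ref{eq:pei} gives $\pi_1(s_x)\ge\frac12$.
Flipping all spins at $H=-1/L$ and using Jensen's inequality,
\[
1/\mu_1(\Omega)\ge\pi_1\big(e^{(2/L)\sum_xs_x}\big)\ge e^{L^{d-1}} .
\]
This proves Proposition~\ref{prop:ising}.\hfill$\square$

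\end{document}
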